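\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\capa}{cap}

\title{Decremental Min-Cost Flow in Almost-Linear Time:\\ A Short Proof via Static Expander Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Brand, Chen, Kyng, Liu, Meierhans, Probst Gutenberg and Sachdeva (FOCS 2024) showed that the thresholded minimum-cost flow problem can be solved in almost-linear total time under edge deletions, capacity decreases and cost increases. We give a short proof of their theorem, in both its randomized and its deterministic form, with slightly smaller running times.

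Apart from textbook facts about flows, the proof uses only \emph{static} expander decomposition of unweighted graphs. It needs no dynamic expander algorithm, expander pruning theorem, core graphs or link-cut trees. Expansion is maintained by running one local search on vertex labels twice, and a single integer per cluster controls the depth, running time and recourse of the resulting hierarchy.
\end{abstract}

\section{Introduction}

A flow instance is \emph{decremental} if it changes only in ways that make routing harder. This paper is about deciding, after every such change, whether a given demand can still be routed within a given budget.

\begin{definition}[Decremental thresholded min-cost flow]
The input is a directed graph $G=(V,E)$ with edge-vertex incidence matrix $B$, capacities $u$ and costs $c$, a demand $d\in\Z^V$ and a threshold $F\in\R$. After each edge deletion, capacity decrease or cost increase, the algorithm must say whether some $f$ with $B^\top f=d$ and $0\le f\le u$ has $c^\top f\le F$.
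\end{definition}

The main theorem of \cite{BCK} solves this problem, for $m$ edges and $Q$ updates, in randomized time $(m+Q)e^{O(\log^{3/4}m\,\log\log m)}$ and in deterministic time $(m+Q)e^{O(\log^{5/6}m\,\log\log m)}$. We prove the following statement, which contains both bounds.

\begin{theorem}\label{thm:main}
Let $G$ initially have $m$ edges, and let capacities be integers in $[1,U]$ and costs integers in $[-C,C]$, where $U,C\le m^{O(1)}$. Decremental thresholded min-cost flow with $Q$ updates can be solved
\begin{itemize}
\item in total time $(m+Q)\,e^{O(\log^{3/4}m\,(\log\log m)^{1/4})}$ by a randomized algorithm that is correct with high probability against an adaptive adversary, and
\item in total time $(m+Q)\,e^{O(\log^{4/5}m\,(\log\log m)^{1/4})}$ by a deterministic algorithm.
\end{itemize}
\end{theorem}

The smaller exponents come from the choice of parameters. Our aim is the simpler proof.

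\subsection{Comparison to the Earlier Proof}

We keep the outline of \cite{BCK}. Dual potentials are improved one cut at a time, the cuts come from a refining expander hierarchy, and insertions are handled in batches. Each part is replaced by something more elementary.

\begin{itemize}
\item \emph{Maintaining expanders.} The earlier proof invokes the decremental algorithm of \cite{SP}, extends it to vertex splits and self-loop insertions with techniques from \cite{HKPW}, and derandomizes it by exchanging an internal subroutine. We use a local search with a one-paragraph analysis. The randomized and deterministic versions differ only in which static algorithm they call.
\item \emph{The hierarchy.} The earlier proof takes the quality of its tree from a capacitated version of a theorem in \cite{GRST}. We prove it directly, by majority votes. We also give each cluster a \emph{mass} that never increases, from which it follows that each vertex changes its place in the tree only $O(\log^2 m)$ times.
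\item \emph{Insertions.} Because of this stability, the recursion can simply pass on a union of root paths. Core graphs, branch-free sets and link-cut trees are not needed.
\item \emph{Detecting changed edges.} One counter per tree edge replaces the directed layer graph, its decomposition into trees, and the lazy heaps on those trees.
\item \emph{The outer loop.} We smooth the capacitated dual directly. There is no reduction to transshipment and no power barrier. All numbers stay polynomially bounded, so one copy of the data structure covers all capacity scales.
\end{itemize}

\subsection{Applications}

Consequences that use the theorem as a black box carry over. For positive costs, running it with the thresholds $(1+\eps)^i$, as in \cite{BCK}, maintains a $(1+\eps)$-approximation of the optimal cost, and in particular of an $s$-$t$ distance. Binary search on $F$ gives the optimal cost of a static instance. We do not reprove the other results of \cite{BCK}, on strongly connected components and on fully dynamic tree cut sparsifiers.

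\subsection{Related Work}

\paragraph{Min-cost flow algorithms.}
Taking many small $\ell_1$ steps while refreshing edge data lazily goes back to \cite{CKL22}. Incremental graphs were handled in \cite{CKL24}. That algorithm was recently simplified in \cite{KMPS}, on top of a dynamic distance oracle; it does not treat deletions. Li \cite{Li26} and Li and Wice \cite{LW} avoid the interior point method for static maximum flow by making the flow an explicit function of the potentials, and use the data structure of \cite{BCK} as a black box. Our formula for the flow in Section~\ref{sec:dual} is a two-sided version of the one in \cite{LW}, with costs and a scale parameter.

\paragraph{Dynamic expanders.}
Refining decompositions that cut only along sparse cuts appear in \cite{HKPW,SP}. A version for edge deletions, built from a static algorithm and pruning, is in the appendix of \cite{PSZZ}. Our first labeling plays the role of expander pruning \cite{SW}, and the second plays the role of the repair-or-cut step of \cite{HKPW,SP}. Level cuts of bounded labels are used as in push-relabel \cite{GT,SW}. Letting the flow depend on height differences, with a convex potential for the analysis, is in the spirit of Awerbuch and Leighton \cite{AL}.

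\paragraph{Hierarchies and batching.}
Tree cut sparsifiers originate with R\"acke \cite{Rac}. Boundary-linked hierarchies, and the use of root paths as a vertex sparsifier, are from \cite{GRST}. Rounding a cut level by level is similar to an argument in \cite{Li21}. Rounding capacities separately on each level is from \cite{BCK}. Recursive batching is standard; see \cite{CGHPS}.

\paragraph{Paper Organization.}
Section~\ref{sec:overview} explains the algorithm from the top down, and the proofs then proceed from the bottom up. Section~\ref{sec:tree} maintains a tree under deletions, Section~\ref{sec:toggle} uses it to toggle cuts in a fully dynamic graph, and Section~\ref{sec:dual} proves Theorem~\ref{thm:main}.

\section{Overview}\label{sec:overview}

\subsection{Solving the Dual by Toggling Cuts}

Vertex potentials $y$ give a lower bound $\val(y)$ on the optimal cost, and decremental updates cannot lower this bound. We add a logarithmic term to $\val$ to make it differentiable. The derivative on each edge is then a flow value strictly inside its capacity interval, and the gradient is the demand that this flow leaves unmet.

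If some cut has large unmet demand compared with the room left on its edges, we shift the potentials on one side of it and make progress. If no cut does, the max-flow min-cut theorem completes the flow, and its cost is close to $\val(y)$.

\subsection{Reducing to Decremental Graphs via Marked Subtrees}

The room on an edge changes with $y$, so we must find cuts in a fully dynamic graph. We split the updates into phases. The edges present at the start of a phase are represented by a shallow tree. We mark the root paths of the endpoints of newly inserted edges. The marked nodes and the new edges form a much smaller graph, on which we recurse. An unmarked subtree is tested directly, and is marked if it gives a good cut.

\subsection{Decremental Trees via Local Search}

The tree comes from nested partitions in which each cluster is an expander on its children. A cluster is split only along a sparse cut, so that the mass released by the split pays for the new boundary.

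What remains is to find a sparse cut in a changing graph, or to certify that none exists. We start from a static certificate and record each update as \emph{damage} at its endpoints. A first labeling spreads the damage and yields a small set $P$, outside of which the graph still expands. A second labeling tries to route the weight of $P$ to the other vertices. If it succeeds, the whole graph expands. Otherwise one of its level sets is a sparse cut.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs may have parallel edges but no loops. We write $\partial S$ for the set of edges with exactly one endpoint in $S$, and $u(S,S')$ for the total capacity between disjoint sets $S,S'$. For a vector $g$ we let $g(S)=\sum_{v\in S}g(v)$. For an edge $e$ oriented from $v$ to $v'$ we have $(By)_e=y_v-y_{v'}$. In an unweighted graph, the volume of a set is the sum of its degrees. The graph has conductance at least $\psi$ if every cut has at least $\psi$ times as many edges as the smaller of the volumes of its sides.

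\paragraph{Numbers.}
We fix a sufficiently large power of two $Z=m^{O(1)}$, and $\Ot$ hides factors polylogarithmic in $Z$. All stored numbers are fixed-point numbers with $O(\log Z)$ bits. Powers of two may have negative exponents. Sets are kept in balanced search trees.

\paragraph{Static expander decomposition.}
We use the following two results.

\begin{theorem}\label{thm:static}
Let $H$ be an unweighted graph with $m'$ edges, and let $0<\phi<1$.
\begin{enumerate}
\item \emph{\cite[Theorem 1.2]{SW}} A randomized algorithm finds, in time $O(m'\log^4m'/\phi)$ and with high probability, a partition of the vertices with $O(\phi m'\log^3m')$ crossing edges in which every part induces a graph of conductance at least $\phi$.
\item \emph{\cite[Theorem 5.1 of the arXiv version]{CGL}} For $1\le r\le O(\log m')$, a deterministic algorithm finds, in time $O\big((m')^{1+O(1/r)}(\log m')^{O(r^2)}/\phi^2\big)$, a partition into two parts with at most $2\phi m'$ crossing edges. Either both parts have at least $1/3$ of the volume, or one part has at least $7/12$ of the volume and induces a graph of conductance at least $\phi/\log^{O(r)}m'$.
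\end{enumerate}
\end{theorem}

In the second item take $r=\lceil\log^{1/5}Z\rceil$, or the largest admissible value if that is smaller, and rescale $\phi$. Graphs of constant size are handled by brute force. Both items then have the following form.

\begin{corollary}\label{cor:static}
Given a graph with $m'\le Z^{O(1)}$ edges and $\psi<1/\alpha$, one can compute in time $m'\tau/\psi^2$ a partition with at most $\alpha\psi m'$ crossing edges, such that any part with more than $2/3$ of the volume induces a graph of conductance at least $\psi$. Here $\alpha\ge\log Z$, and either
\begin{itemize}
\item the algorithm succeeds with probability at least $1/2$, and $\alpha,\tau=\Ot(1)$; or
\item it is deterministic, $\log\alpha=O(\log^{1/5}Z\log\log Z)$, and $\log\tau=O(\log^{4/5}Z)$.
\end{itemize}
\end{corollary}

We fix one of the two choices. Randomness enters only through Lemma~\ref{lem:static} below. It uses fresh random bits in each call, and fails with probability at most $Z^{-a}$ for any desired constant $a$. We assume from now on that no call fails.

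\section{Decremental Tree Cut Sparsifiers}\label{sec:tree}

In this section we represent the cuts of a graph under deletions by a tree that changes in a very restricted way.

\begin{definition}[Growing tree]\label{def:tree}
Let $G=(V,E,u)$ be an undirected graph undergoing edge deletions. A \emph{growing tree} of quality $q$ is a rooted tree $T$ that changes only by attaching new nodes. A non-root node $a$ is identified with its parent edge, and has a capacity $\capa(a)$ that never changes. The vertices of $G$ sit at distinct leaves and may \emph{move} to other leaves. Let $V_a$ be the set of vertices sitting in the subtree of $a$. We require, initially and after each deletion:
\begin{enumerate}
\item[(T1)] $u(\partial V_a)\le\capa(a)$ for every non-root node $a$.
\item[(T2)] For every $S\subseteq V$ there is a set $S_T$ of nodes with $\capa(\partial S_T)\le q\,u(\partial S)$, such that a vertex is in $S$ if and only if its leaf is in $S_T$.
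\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tree}
Let $G$ have at most $N\le Z$ vertices and at most $N$ edges, with capacities in $[1/Z,Z]$. A growing tree of quality $q=e^{\Theta(\sqrt{\log Z\log\alpha})}$ and depth $O(\log Z)$ can be maintained explicitly in total time $N\tau q^{O(1)}$. Each vertex moves $O(\log^2Z)$ times. Each tree capacity is $0$ or a power of two that is at least $1/Z$.
\end{theorem}

\subsection{Dynamic Sparse Cuts via Local Search}

In this subsection $H$ is an unweighted graph with vertex set $V$ and positive integer vertex weights $w$, of total $W\le Z^{O(1)}$. A \emph{unit update} inserts or deletes an edge, or changes one weight by $1$. A vertex is created when its weight rises from $0$. It is removed when its weight returns to $0$, and must be isolated at that time.

\begin{theorem}\label{thm:sparse}
There is an integer $\beta=\Theta(\alpha\log Z)$ such that the following holds for every integer $p\ge\beta$. Let $H$ start empty and undergo unit updates, interleaved with queries at which $\deg(v)\le w(v)$ for all $v$. One can answer each query by either
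\begin{itemize}
\item returning a nonempty set $S$ with $w(S)\le W/2$ and $|\partial S|\le\beta\,w(S)/p$, or
\item certifying that $w(S)\le44p\,|\partial S|$ for all $S$ with $w(S)\le W/2$.
\end{itemize}
The total time is $\tau p^{O(1)}$ times the sum of the number of updates, the number of queries, and the weights of the returned sets.
\end{theorem}

We first put the static result in a form that is easy to update.

\begin{lemma}\label{lem:static}
If $\deg\le w$, then in time $W\tau p^{O(1)}$ one can find either
\begin{enumerate}
\item a set $S$ with $W/\beta\le w(S)\le W/2$ and $|\partial S|\le\beta\,w(S)/p$, or
\item a \emph{damage vector} $D\in\Z_{\ge0}^V$ with $D(V)\le W/200$, such that
\begin{equation}\label{eq:damage}
w(S)\le p\,|\partial S|+D(S)
\end{equation}
for all $S$ with $w(S)\le2W/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\Theta(\log Z)$, $\eps=1/(400t)$ and $\beta=\lceil3\alpha/\eps\rceil$. Form $H^+$ by attaching $w(v)-\deg(v)$ pendant vertices to each $v$. It has at most $W$ edges and volume at least $W$. Run Corollary~\ref{cor:static} on $H^+$ with $\psi=3/p$. The partition has at most $(\beta/p)\eps W\le\eps W$ crossing edges. The weight of a part means the weight of its vertices in $V$.

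Suppose no part has weight above $(1-\eps)W$. Then some union of parts has weight in $[\eps W,W/2]$: take a part of weight at least $\eps W$ or its complement, or add parts greedily if all are lighter. This gives the first outcome.

Otherwise let $A$ be a part of weight above $(1-\eps)W$. The volume outside $A$ is at most $3\eps W$, so $H^+[A]$ has conductance at least $3/p$. For $v\in V$ let $w_A(v)$ be its degree in $H^+[A]$, or $0$ if $v\notin A$. Put $D=w-w_A$, so that $D(V)\le2\eps W$. Let $w(S)\le2W/3$. The set $S$, with its pendant vertices, defines a cut of $H^+[A]$ with at most $|\partial S|$ edges. Its sides have volumes at least $w_A(S)$ and $w_A(V\setminus S)\ge W/3-2\eps W\ge w_A(S)/3$. Hence $w_A(S)\le p|\partial S|$, which is \eqref{eq:damage}.

In the randomized case make $t$ independent runs, and discard those that take too long or cut too many edges. If some run gives the first outcome, return it. Otherwise return the sum of the vectors $D$. It has total at most $2\eps tW=W/200$, and satisfies \eqref{eq:damage} if any one run succeeded.
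\end{proof}

\paragraph{Stable Labels.}
Fix an integer $\Lambda$ and consider labels $x:V\to\{0,\dots,\Lambda\}$. Let each edge $vv'$ carry $\min(6p,|x_v-x_{v'}|)$ units of flow from its higher to its lower end. An edge is \emph{steep} if it carries $6p$ units, and \emph{flat} otherwise. Let $\out(v)$ be the net outflow of $v$, so that $\out(S)$ is the net flow leaving $S$. The labels are \emph{stable} for $b\in\Z^V$ if
\begin{enumerate}
\item[(S1)] $\out(v)\ge b(v)-w(v)$ whenever $x_v<\Lambda$, and
\item[(S2)] $\out(v)\le b(v)+w(v)$ whenever $x_v>0$.
\end{enumerate}
To \emph{stabilize}, we repeatedly raise by one a label that violates (S1), or lower by one a label that violates (S2). New vertices get label $0$. If $\deg\le w$, relabeling $v$ and updating the list of violations takes time $\Ot(w(v))$.

\begin{lemma}\label{lem:labels}
Let $H$ and $b$ change, starting from the empty graph, and stabilize at any times at which $\deg\le w$. Let $I$ be the number of edge insertions plus the sum of all absolute changes to entries of $b$, where absent vertices have $b(v)=0$. Then the sum of $w(v)$ over all relabelings is $O(p\Lambda I)$.
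\end{lemma}

\begin{proof}
Let $\varrho(z)=\int_0^{|z|}\min(6p,t)\,dt$, and consider the energy
\[
\sum_{vv'\in E(H)}\varrho(x_v-x_{v'})-\sum_v b(v)\,x_v .
\]
Since $\varrho'$ is $1$-Lipschitz, changing $x_v$ by $\pm1$ changes the energy by at most $\pm(\out(v)-b(v))+\deg(v)/2$. So each relabeling lowers it by at least $w(v)/2$. An edge insertion raises it by at most $6p\Lambda$, and a deletion does not raise it. Changing $b(v)$ by $\delta$ raises it by at most $\Lambda|\delta|$. The energy starts at $0$ and is always at least $-\Lambda I$.
\end{proof}

\paragraph{The Algorithm.}
The algorithm works in \emph{epochs}. If no epoch is running at a query, apply Lemma~\ref{lem:static}. If it gives a set, return that set. Otherwise start an epoch with its vector $D$. Let $W_0$ be the current total weight, and put $\Lambda=96p^2\lceil\log_2(4W_0)\rceil$. Each update adds $p$ to $D(v)$ for the one or two vertices $v$ that it involves. The epoch ends as soon as the number of its updates exceeds $W_0/(200p)$.

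During an epoch we keep two labelings $x$ and $x'$, initially zero. At a query we do the following.
\begin{enumerate}
\item Stabilize $x$ for $b=6D-2w$, and let $P=\{v:x_v>0\}$.
\item Stabilize $x'$ for the vector $b'$ that equals $2w$ on $P$ and $-2w$ elsewhere.
\item Let $L_t=\{v:x'_v\ge t\}$. If $L_\Lambda$ is empty, certify. Otherwise return $L_t$ for the first $t$ in $\Lambda,\Lambda-6p,\Lambda-12p,\dots$ with $w(L_{t-6p})\le(1+1/p)\,w(L_t)$.
\end{enumerate}

\paragraph{Analysis.}
Throughout an epoch $D(V)\le3W_0/200$ and $|W-W_0|\le W_0/200$. Moreover, \eqref{eq:damage} holds for every $S$ with $w(S)\le W/2$. Indeed, such a set had weight at most $2W_0/3$ when the epoch began. Since then, each edge deleted from $\partial S$ and each unit of weight added to $S$ has added $p$ to $D(S)$.

\begin{claim}\label{clm:first}
We have $w(P)\le W/8$. Every $S$ with $w(S)\le W/2$ satisfies $w(S\setminus P)\le4p|\partial S|+w(S)/8$.
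\end{claim}

\begin{proof}
No flow enters $P$, so (S2) gives $0\le\out(P)\le6D(P)-w(P)$. Thus $w(P)\le18W_0/200\le W/8$.

For $1\le t\le\Lambda$ let $S_t=\{v\in S:x_v<t\}$. Let $s_t$ and $f_t$ be the numbers of steep and flat edges between $S_t$ and $S\setminus S_t$. All these edges carry flow into $S_t$, and the other edges of $\partial S_t$ lie in $\partial S$. So (S1) gives
\[
6D(S_t)-3w(S_t)\le\out(S_t)\le6p\,(|\partial S|-s_t),
\]
and therefore $D(S_t)+ps_t\le p|\partial S|+w(S_t)/2$. By \eqref{eq:damage},
\[
w(S_t)\le p\,(|\partial S|+s_t+f_t)+D(S_t)\le2p|\partial S|+pf_t+w(S_t)/2 .
\]
There are at most $w(S)$ edges inside $S$, and a flat one is counted in $f_t$ for fewer than $6p$ values of $t$. So some $t$ has $f_t\le6p\,w(S)/\Lambda\le w(S)/(16p)$. As $S\setminus P\subseteq S_t$, the claim follows.
\end{proof}

\begin{claim}\label{clm:second}
The answer given in step 3 is correct.
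\end{claim}

\begin{proof}
Here flows and steepness refer to $x'$. Suppose $L_\Lambda$ is empty, and let $w(S)\le W/2$. By (S1) and Claim~\ref{clm:first},
\[
6p|\partial S|\ge\out(S)\ge w(S)-4w(S\setminus P)\ge w(S)/2-16p|\partial S| .
\]
This is the certified inequality.

Suppose $L_\Lambda$ is not empty. Since $(1+1/p)^p\ge2$, the search stops within $p\lceil\log_2(4W_0)\rceil$ trials, and so at some $t\ge1$. Let $s$ be the number of steep edges in $\partial L_t$. No flow enters $L_t$, so (S2) gives
\[
6ps\le\out(L_t)\le4w(L_t\cap P)-w(L_t).
\]
Hence $w(L_t)\le4w(P)\le W/2$ and $s\le w(L_t)/(2p)$. Each flat edge of $\partial L_t$ has an endpoint in $L_{t-6p}\setminus L_t$, so there are at most $w(L_t)/p$ of them. Thus $|\partial L_t|\le2w(L_t)/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
It remains to bound the time. Logarithmic factors are absorbed in $p^{O(1)}$. A static call that returns a set is charged to the weight of that set, which is at least $W/\beta$.

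Within an epoch, Lemma~\ref{lem:labels} applies to $x$ with $I=O(W_0)$. A relabeling of $x_v$ changes $b'(v)$ by at most $4w(v)$, so the lemma applies to $x'$ with $I=O(p\Lambda W_0)$. Thus the static call and all relabelings of the epoch take time $W_0\tau p^{O(1)}$. A finished epoch contains at least $W_0/(200p)$ updates, and the last epoch is preceded by at least $W_0$ updates. Finally, we store the vertices of each label of $x'$ and their total weight, so step 3 takes time $O(\Lambda)$ plus the size of its output.
\end{proof}

\subsection{From Sparse Cuts to Trees}

We now prove Theorem~\ref{thm:tree}. Let $\lambda=1+\log_2Z$ and $\gamma=176\beta\lambda$. Let $R\ge\lambda^2$ be a power of two with $\log R=\Theta(\sqrt{\log Z\log\gamma})$. Let $J=\Theta(\log Z/\log R)$ be the least integer with $R^{J/2}>3Z^3$.

Level $j\in\{0,\dots,J\}$ has the \emph{unit} $\omega_j=Z/R^j$. Let $G_j$ be the unweighted graph with $\lfloor u_e/\omega_j\rfloor$ copies of each edge $e$. Let $e_j(S,S')$ count its edges between $S$ and $S'$.

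\paragraph{Clusters and Masses.}
On each level we keep a partition of $V$ into \emph{clusters}, and each partition refines the one above it. Level $0$ consists of singletons. Every other level starts with the single cluster $V$. The \emph{children} of a level-$j$ cluster are the level-$(j-1)$ clusters inside it.

Let $\size(v)$ be one plus the initial number of edges at $v$. The \emph{mass} of a level-$0$ cluster is $M(\{v\})=\size(v)$. For a cluster $X$ of level $j\ge1$ and a child $Y$, define
\[
\nu_X(Y)=M(Y)+e_j(Y,V\setminus X),\qquad
M(X)=\lambda_X\cdot\nu_X(X),\qquad
\lambda_X=1+\lfloor\log_2|X|\rfloor\le\lambda ,
\]
where $\nu_X$ is extended additively to unions of children. By induction, $M(X)\ge\size(X)$. Rounding loses less than $\omega_j$ per edge, so
\begin{equation}\label{eq:boundary}
u(Y,V\setminus X)\le\omega_j\,\nu_X(Y)\qquad\text{and}\qquad u(\partial X)\le\omega_j\,M(X).
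\end{equation}
The second inequality also holds on level $0$, since $\omega_0=Z$.

\paragraph{The Algorithm.}
For each cluster $X$ of level $j\ge1$, let $H_X$ be the graph whose vertices are the children of $X$ and whose edges are the $G_j$-edges between different children. Give it the weights $w(Y)=R\,\nu_X(Y)$. By \eqref{eq:boundary}, the degree of $Y$ is at most $u(\partial Y)/\omega_j\le R\,M(Y)\le w(Y)$. We run Theorem~\ref{thm:sparse} on $H_X$ with $p=4\beta\lambda R$.

Initially and after each deletion, we query the graphs $H_X$ that have changed, one at a time. If a query returns a set, it is a union $S$ of children with
\begin{equation}\label{eq:split}
\nu_X(S)\le\nu_X(X)/2\qquad\text{and}\qquad e_j(S,X\setminus S)\le\nu_X(S)/(4\lambda).
\end{equation}
We then \emph{split} $X$. The set $S$ becomes a new cluster, and $X\setminus S$ keeps the identity and the data structure of $X$. We update the affected graphs and continue. When all queries certify, every cluster $X$ of level $j\ge1$ satisfies
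\begin{equation}\label{eq:expand}
\omega_j\,\nu_X(S)\le\gamma\,u(S,X\setminus S)\quad\text{for all unions $S$ of children with }\nu_X(S)\le\nu_X(X)/2 .
\end{equation}

Next we update the tree, in which every cluster has a current node. Let $\capa(X)$ be $\omega_jM(X)$ rounded up to a power of two, or $0$ if $\omega_jM(X)<1/Z$. Going from the top down, we give $X$ a fresh node of capacity $\capa(X)$ if $X$ is new, if $\capa(X)$ has changed, or if its parent has just received a fresh node. The fresh node is attached to the current node of the parent, or to the root if $j=J$. A vertex sits at the current node of its singleton. Replaced nodes stay in the tree, with no vertex below them.

\paragraph{Analysis.}
The running time and the number of moves both follow from the next claim.

\begin{claim}\label{clm:mass}
A split of $X$ with $a=\nu_X(S)$ gives $M(S)+M(X\setminus S)\le M(X)-a/2$ and $M(S)\le\frac58M(X)$. No mass ever increases, and the total mass of level $j$ is at most $3N\lambda^j$.
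\end{claim}

\begin{proof}
By \eqref{eq:split}, the new boundary adds at most $a/(4\lambda)$ to the $\nu$-value of each side. So it adds at most $a/2$ to the two masses together. One side has at most $|X|/2$ vertices, and its factor is therefore at most $\lambda_X-1$. As both sides have $\nu_X$-value at least $a$, this saves at least $a$. Also $M(S)\le\lambda_X\cdot\frac54a\le\frac58M(X)$.

A split does not affect the masses on lower levels, and it can only decrease those on higher levels. A deletion can only decrease masses. Initially level $j$ has mass at most $\lambda^j\size(V)\le3N\lambda^j$.
\end{proof}

In particular, all masses and weights are at most $Z^{O(1)}$. On the top level $\omega_JM(X)\le3Z^2(\lambda/R)^J<1/Z$, so the edges at the root have capacity $0$.

\begin{claim}[Correctness]
The tree satisfies (T1), and it satisfies (T2) with $q=2R(1+\gamma)^J$.
\end{claim}

\begin{proof}
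Property (T1) follows from \eqref{eq:boundary}. If $\capa(X)=0$, note that $u(\partial X)<1/Z$ forces $\partial X$ to be empty.

For (T2), color each singleton black if it lies in $S$, and white otherwise. Going up, give each cluster $X$ the majority color of its children, weighted by $\nu_X$. Color the root arbitrarily, and give each replaced node the color of its parent. Let $S_T$ be the set of black nodes.

Let $A_j$ be the total capacity of the edges of $G$ whose endpoints lie in level-$j$ clusters of different colors. Thus $A_0=u(\partial S)$. For a level-$j$ cluster $X$, let $S_X$ be the union of the children whose color differs from that of $X$. Summing \eqref{eq:expand} over level $j$ gives
\[
\sum_X\omega_j\,\nu_X(S_X)\le\gamma A_{j-1}.
\]
An edge counted in $A_j$ but not in $A_{j-1}$ runs from some $S_X$ to $V\setminus X$. By \eqref{eq:boundary}, $A_j\le(1+\gamma)A_{j-1}$. Each child $Y$ of $X$ has $\capa(Y)\le2R\,\omega_j\,\nu_X(Y)$. Hence
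\[
\capa(\partial S_T)\le\sum_{j=1}^J2R\gamma A_{j-1}\le2R(1+\gamma)^JA_0 .\qedhere
\]
\end{proof}

\begin{claim}[Moves and runtime]
Each vertex moves $O(\log^2Z)$ times, and the total time is $N\tau q^{O(1)}$.
\end{claim}

\begin{proof}
A vertex moves only if one of its $J+1$ clusters is new or has changed its capacity. On each level, the mass of its cluster is a positive integer that is at most $Z^{O(1)}$ and never increases. It shrinks by a factor of $5/8$ or less whenever the cluster is new. So each level causes $O(\log Z)$ moves. Updating the tree costs $\Ot(1)$ per move.

To count the unit updates to the graphs $H_X$, it suffices to count edge insertions and weight increments. Initialization makes $O(RN\lambda^j)$ of them on level $j$, and a deletion in $G$ makes none. A split with $a=\nu_X(S)$ makes them in three places:
\begin{itemize}
\item The new graph $H_S$ has total weight at most $2Ra$, and at most as many edges.
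\item Weights in $H_{X\setminus S}$ grow by at most $Ra$ in total.
\item The graph of the parent receives the vertex $S$, with weight at most $R(1+R)M(S)=O(R^2\lambda a)$ and at most as many edges.
\end{itemize}
The returned set has weight $Ra$. Finding these changes requires scanning the vertices and edges of $S$ and visiting the ancestors of $X$, which takes time $\Ot(\size(S))\le\Ot(a)$. Similarly, a deletion needs $\Ot(1)$ time besides its unit updates. By Claim~\ref{clm:mass}, the values $a$ of all splits on level $j$ sum to at most $6N\lambda^j$. Every query follows an update, so Theorem~\ref{thm:sparse} gives total time $N\tau(pR\lambda^J)^{O(1)}=N\tau q^{O(1)}$.
\end{proof}

The depth is $J+1$, and $\log q=\Theta(\sqrt{\log Z\log\alpha})$ by the choice of $R$. This proves Theorem~\ref{thm:tree}.

\section{Dynamic Cut Toggling}\label{sec:toggle}

In this section we build the data structure that the outer loop uses. It is a variant of the min-ratio cut data structure of \cite{BCK}, stated so that it can call itself.

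\begin{definition}[Cut toggling data structure]\label{def:toggle}
A \emph{cut toggling data structure} of size $N\le Z$ and quality $\kappa$ stores an undirected graph $G$ on $N$ vertices, a gradient $g\in\R^V$ and potentials $y\in\R^V$. Capacities $u_e$ are powers of two in $[1/Z,Z]$. Initially there are no edges and $g=y=0$. The \emph{drift} of an edge $e$ is $u_e$ times the absolute change in $(By)_e$ since $e$ was inserted or last reported.

The operations $\textsc{AddGradient}(v,\delta)$, which adds $\delta$ to $g(v)$, and $\textsc{Potential}(v)$, which returns $y_v$, may be called any number of times. The operations $\textsc{Insert}(e)$, $\textsc{Delete}(e)$ and $\textsc{Step}()$ may be called $N$ times in total. A step requires $\|g\|_1<Z$, and has one of two outcomes.
\begin{itemize}
\item It gets \emph{stuck}, which certifies that $|g(S)|\le\kappa\,u(\partial S)$ for all $S\subseteq V$.
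\item It \emph{toggles}: it adds $\eta\one_S$ to $y$, for some $S$ and $\eta$ with $u(\partial S)\le|g(S)|$ and $\frac12\le\eta\,g(S)\le1$. Then it reports a set of edges that includes every edge of drift above $2$ and no edge of drift at most $1$.
\end{itemize}
\end{definition}

A toggle has $|\eta|\,u(\partial S)\le1$, so it raises the sum of all drifts by at most $1$. Consequently, \emph{the number of reported edges is at most the number of toggles}. Also, every drift is at most $2$ between steps and at most $3$ during a step.

\begin{theorem}\label{thm:toggle}
Let $k=\lceil e^{\log^{3/4}Z\,\log^{1/4}\alpha}\rceil$. There is a cut toggling data structure of quality $k^{O(1)}$ whose total time is $N\tau k^{O(1)}$, plus $\Ot(1)$ for each call to \textsc{AddGradient} or \textsc{Potential}.
\end{theorem}

If $N\le k$, we use brute force. Two minimum cut computations find a set maximizing $|g(S)|-u(\partial S)$. If this value is positive, we toggle $S$, with $|\eta|$ a power of two, and inspect all drifts. Otherwise we are stuck. This has quality $1$ and total time $N^{O(1)}$. From now on let $N>k$.

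\subsection{Toggling Cuts on a Marked Subtree}

\paragraph{The Algorithm.}
Divide the calls to \textsc{Insert}, \textsc{Delete} and \textsc{Step} into at most $k$ \emph{phases} of $\lceil N/k\rceil$ calls each. At the start of a phase we read off all potentials and rebuild. The edges present at that time are \emph{old}, and those inserted later are \emph{new}. We maintain the tree $T$ of Theorem~\ref{thm:tree} for the old edges. Let $h=O(\log Z)$ bound its depth, and let $K$ be the least power of two with $K\ge8h$.

For each new edge $e$, we join the current leaves of its endpoints by a \emph{shortcut} of capacity $u_e$. The shortcut is replaced whenever an endpoint moves. Let $T^+$ be $T$ together with the shortcuts. The \emph{route} $P_e$ of an edge $e$ is its shortcut if $e$ is new, and the tree path between the leaves of its endpoints if $e$ is old. By (T1), each edge $a$ of $T^+$ satisfies
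\begin{equation}\label{eq:load}
\sum_{e:\,a\in P_e}u_e\le\capa(a).
\end{equation}

Some nodes of $T$ are \emph{marked}. Marking a node also marks its ancestors, and marks last for the whole phase. We mark the root and the ends of every shortcut. Let $G'$ be the subgraph of $T^+$ on the marked nodes, without its edges of capacity $0$, and with capacities
\[
u'_a=\min(Z,\,K\capa(a)).
\]
We keep $G'$ in a recursive data structure $\cD'$, created anew in each phase. Let $\kappa'$ be its quality, and $g'$ and $y'$ its gradient and potentials. Its vertices are assigned to nodes as they get marked.

Let $\pi(v)$ be the lowest marked node on the root path of the leaf of $v$. We maintain offsets $o_v$ and the identities
\[
g'(a)=g(\pi^{-1}(a)),\qquad y_v=o_v+y'_{\pi(v)} .
\]
Whenever $\pi(v)$ changes, we transfer $g(v)$ to the new node and reset $o_v$ so that $y_v$ stays the same. We also store $V_a$ and $g(V_a)$ for each node, and the list of \emph{violating} nodes. These are the unmarked nodes with $|g(V_a)|>\kappa'K\capa(a)$. A call to \textsc{AddGradient} or \textsc{Potential} thus takes time $\Ot(1)$ plus one such call to $\cD'$.

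To perform a step, mark one violating node if there is one, and then perform a step in $\cD'$. This is allowed, since $\|g'\|_1\le\|g\|_1$. We are stuck if $\cD'$ is stuck. If $\cD'$ toggles a set $S'$, this toggles $S=\pi^{-1}(S')$ in $G$ with the same $\eta$.

\paragraph{Analysis.}
We check the two outcomes in turn.

\begin{claim}\label{clm:toggle}
If $\cD'$ toggles $S'$, then $g(S)=g'(S')$ and $u(\partial S)\le|g(S)|$. Every edge $a\in\partial S'$ has $u'_a=K\capa(a)$.
\end{claim}

\begin{proof}
The first equality holds by the definition of $g'$. Since $u'(\partial S')\le|g'(S')|<Z$, no edge of $\partial S'$ has capacity $Z$. This gives the last statement.

Put each unmarked node on the same side of the cut as its lowest marked ancestor. Then the leaf of $v$ is on the side of $S'$ exactly when $v\in S$, and the only edges of $T^+$ of positive capacity that are cut are those of $\partial S'$. So the route of each edge of $\partial S$ meets $\partial S'$. By \eqref{eq:load}, $u(\partial S)\le u'(\partial S')\le|g(S)|$.
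\end{proof}

\begin{claim}\label{clm:stuck}
If $\cD'$ is stuck, then $|g(S)|\le\kappa'Kq\,u(\partial S)$ for all $S\subseteq V$.
\end{claim}

\begin{proof}
Suppose the step marked a violating node $a$. Then $a$ has no marked child and no shortcut, and $g'(a)=g(V_a)$. So the set $\{a\}$ would prevent $\cD'$ from being stuck. Hence there is no violating node.

Given $S$, take $S_T$ from (T2). A shortcut leaves $S_T$ exactly when its edge leaves $S$. So the edges of $T^+$ leaving $S_T$ have total capacity at most $q\,u(\partial S)$. Let $S'$ be the set of marked nodes in $S_T$. Telescoping along the path from each leaf up to its lowest marked node gives
\[
\one_S=\one_{\pi^{-1}(S')}+\sum_a\pm\one_{V_a},
\]
where $a$ ranges over the unmarked nodes whose parent edge is in $\partial S_T$. Therefore
\[
|g(S)|\le\kappa'\,u'(\partial S')+\sum_a\kappa'K\capa(a)\le\kappa'Kq\,u(\partial S).\qedhere
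\]
\end{proof}

\subsection{Detection via Counters}

Each edge $e$ of $G$ stores the value of $(By)_e$ at its insertion or last report. So two potential queries give its drift. We \emph{flag} $e$ at the start of a phase, when it is inserted, and when its route changes. In addition, we use one rule:
\begin{quote}
When $\cD'$ reports an edge $a$ for the $t$-th time, flag every $e$ with $a\in P_e$ for which $\capa(a)/u_e$ divides $t$.
\end{quote}
The quotient is a positive integer by \eqref{eq:load}, since both numbers are powers of two. At the end of each toggle we \emph{check} all flagged edges. We report those of drift above $1$ and clear all flags.

\begin{claim}\label{clm:detect}
Every edge of drift above $2$ is reported. The rule sets $\Ot(N)$ flags per phase, in time $\Ot(N)$.
\end{claim}

\begin{proof}
Let $e$ be unflagged at the end of a toggle. After its last check it had drift at most $1$, and its route has not changed since. As in the proof of Claim~\ref{clm:toggle}, the change in $(By)_e$ since then is a signed sum, over $a\in P_e$, of the changes in the potential difference across $a$ in $\cD'$. An edge $a$ contributes nothing while it is outside $G'$, or if $u'_a\ne K\capa(a)$.

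Any other $a\in P_e$ has been reported $t\le\capa(a)/u_e-1$ times in this period. Its drift was at most $2$ at both ends of the period, and at most $3$ at each report. So it contributes at most
\[
\frac{3t+4}{K\capa(a)}\le\frac{4}{Ku_e}.
\]
A route has at most $2h$ edges, so the drift of $e$ is at most $1+8h/K\le2$.

For the second statement, keep the edges routed through $a$ sorted by capacity. Let $2^i$ be the largest power of two dividing $t$. The rule flags the edges with $u_e\ge\capa(a)/2^i$, and by \eqref{eq:load} there are at most $2^i$ of them. Over $t=1,2,\dots$ this is $O(\log Z)$ per report on average, and $\cD'$ makes at most $N$ reports.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toggle}]
Consider one phase. Each vertex moves $O(\log^2Z)$ times. So each new edge has $O(\log^2Z)$ shortcuts in total, and each shortcut or step marks $O(h)$ nodes. Thus it suffices to give $\cD'$ the size $N'=\lceil\rho N/k\rceil$ for some $\rho=O(\log^3Z)$. As $N'\le N/\sqrt k$, the recursion has depth $L=O(\log Z/\log k)$. By Claims~\ref{clm:toggle}--\ref{clm:detect} the data structure is correct, with quality $(Kq)^L$.

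The node $\pi(v)$ changes only when $v$ moves or a node on its root path gets marked, which happens $\Ot(1)$ times. A move of $v$ changes only the routes of the edges at $v$. So the bookkeeping and the checks take time $\Ot(N)$ per phase, including their calls to \textsc{AddGradient} and \textsc{Potential}. The total time therefore satisfies
\[
\mathrm{Time}(N)\le k\big(N\tau q^{O(1)}+\mathrm{Time}(N')\big).
\]
Since $kN'\le2\rho N$, this gives $\mathrm{Time}(N)\le N\tau(kq)^{O(1)}(2\rho)^L$. Finally, $K,2\rho\le q$, and $L\log q=O(\log^{3/4}Z\,\log^{1/4}\alpha)=O(\log k)$.
\end{proof}

\section{Smoothed Ascent on the Dual}\label{sec:dual}

In this section we prove Theorem~\ref{thm:main}. Again $u$ and $c$ denote the capacities and costs of the input.

\paragraph{Preprocessing.}
As usual, the initial graph has no isolated vertices, and loops are subdivided. We restart after every $m$ updates, so we may assume $Q\le m$. If $d(V)\ne0$, $\|d\|_\infty>mU$ or $F<-mUC$, the answer is always no. Otherwise replace $F$ by $\min(\lfloor F\rfloor,mUC)$.

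Add a vertex $r$ with demand $0$. Join it to every other vertex in both directions, by edges of capacity $mU+1$ and cost $2mUC+1$. An integral flow that uses such an edge costs more than $F$. Since integral instances have integral optimal flows, no answer changes. From now on $m$ is the initial number of edges in the enlarged graph.

\paragraph{The Dual.}
For $y\in\R^V$ let
\[
s_e=c_e-(By)_e,\qquad\val(y)=d^\top y+\sum_eu_e\min(0,s_e).
\]
Every feasible flow $f$ satisfies
\begin{equation}\label{eq:gap}
c^\top f=\val(y)+\sum_{s_e\ge0}f_e\,|s_e|+\sum_{s_e<0}(u_e-f_e)\,|s_e|\ \ge\ \val(y).
\end{equation}
No update decreases $\val(y)$. Also, $d^\top y=\sum_vd_v(y_v-y_r)$, and the capacity of the added edges exceeds each $|d_v|$ by at least $1$. Hence
\begin{equation}\label{eq:coercive}
\val(y)\le m^{O(1)}-\sum_v|y_v-y_r| .
\end{equation}

For a scale $\mu>0$, define
\[
\ell_e=|s_e|+\frac{2\mu}{u_e},\qquad
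f_e=\begin{cases}\mu/\ell_e&\text{if }s_e\ge0,\\ u_e-\mu/\ell_e&\text{if }s_e\le0,\end{cases}\qquad
\Psi(y)=\val(y)+\mu\sum_e\ln\frac{u_e\ell_e}{2\mu}.
\]
The two cases agree at $s_e=0$. Differentiating gives $\nabla\Psi=d-B^\top f$ and $|df_e/ds_e|=\mu/\ell_e^2$.

\paragraph{The Algorithm.}
Let $\kappa$ be the quality in Theorem~\ref{thm:toggle}, and let $\eps$ be the largest power of two with $\eps\le1/(100\kappa)$. Let $\sigma=\Theta(\log m)$ be sufficiently large. We start from $y=0$ and work in \emph{stages}.

A stage begins by computing $\val_0=\val(y)$ and the \emph{gap} $\Gamma=F+1-\val_0$. If $\Gamma<1$, we answer no from now on. Otherwise let $\mu$ be the largest power of two with $\mu\le\Gamma/(100m\sigma)$, and put $\theta=32\eps^2\mu$. We create a cut toggling data structure, whose potentials record the change in $y$ during the stage.

To \emph{refresh} an edge $e$, we store its current length as $\tilde\ell_e$. We store its current flow as $\tilde f_e$, rounded with error at most $\eps\mu/\tilde\ell_e$. We then (re)insert $e$ into the data structure with a capacity $\hat u_e$ that is a power of two in $[1/(\eps\tilde\ell_e),\,2/(\eps\tilde\ell_e))$. The gradient is kept equal to
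\[
g=(d-B^\top\tilde f)/\theta .
\]
Every edge is refreshed at the start of the stage, whenever it is reported, and whenever it is updated. Deleted edges are removed.

Initially and after each update, we call \textsc{Step} until it gets stuck, and then answer yes. Meanwhile we keep a counter $A$, which starts each stage at $0$. A toggle adds $\theta$ to $A$. An update adds the amount by which it raises $\val(y)$, computed from two potential queries. As soon as $A\ge\Gamma/4$, the stage ends and the next one takes over.

\subsection{Analysis of the Ascent}

\begin{lemma}[One step]\label{lem:step}
A toggle raises $\Psi$ by an amount in $[\theta/4,2\theta]$, and at most doubles each $\ell_e$. If a step gets stuck, there is a feasible flow of cost at most $\val(y)+2m\mu$.
\end{lemma}

\begin{proof}
Drifts are at most $3$ at all times, including along the segment traversed by a toggle. So $s_e$ stays within $3\eps\tilde\ell_e$ of its value at the last refresh, and $\ell_e\in[0.9\tilde\ell_e,1.1\tilde\ell_e]$. Using $|df_e/ds_e|=\mu/\ell_e^2$ and adding the rounding error, we get
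\[
|f_e-\tilde f_e|\le5\eps\mu/\tilde\ell_e\le5\eps^2\mu\,\hat u_e .
\]
Hence, for every set $S$,
\begin{equation}\label{eq:error}
\big|(d-B^\top f)(S)-\theta g(S)\big|\le5\eps^2\mu\,\hat u(\partial S).
\end{equation}
A toggle has $\eta\,g(S)\in[\frac12,1]$ and $|\eta|\,\hat u(\partial S)\le1$. Integrating $\nabla\Psi$ along it gives a gain between $\theta/2-5\eps^2\mu$ and $\theta+5\eps^2\mu$, as claimed.

Suppose the step gets stuck. By \eqref{eq:error} and $\hat u_e\le2.2/(\eps\ell_e)$, every $S$ satisfies
\[
|(d-B^\top f)(S)|\le37\kappa\eps^2\mu\,\hat u(\partial S)\le\sum_{e\in\partial S}\mu/\ell_e .
\]
By the max-flow min-cut theorem, there is a vector $\delta$ with $B^\top\delta=d-B^\top f$ and $|\delta_e|\le\mu/\ell_e$. Since $\mu/\ell_e\le u_e/2$, the flow $f+\delta$ is feasible. In \eqref{eq:gap}, each of its edges contributes at most $2\mu|s_e|/\ell_e\le2\mu$.
\end{proof}

\begin{lemma}[One stage]\label{lem:stage}
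For a suitable $Z=m^{O(1)}$, all capacities and gradients meet the bounds of Definition~\ref{def:toggle}. At all times in a stage,
\begin{equation}\label{eq:track}
A/4-\Gamma/50\ \le\ \val(y)-\val_0\ \le\ 2A+\Gamma/50 .
\end{equation}
In particular, the gap of the next stage is at most $0.96\,\Gamma$.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{eq:track} with $A\ge\Gamma/4$. We prove the rest by induction over toggles and updates.

Let $\Gamma_0\le m^{O(1)}$ be the first gap. If \eqref{eq:track} has held so far, then $\Gamma\le\Gamma_0$ and $\val(y)\ge F+1-2\Gamma_0$. By \eqref{eq:coercive} and $\mu\le\Gamma_0$, all lengths are then at most $m^{O(1)}$, with an exponent that does not depend on $\sigma$ or $Z$. Such a bound also holds after the next event, since an update leaves $y$ unchanged and a toggle at most doubles the lengths.

We have $\mu\ge1/(200m\sigma)$. So for sufficiently large $\sigma=\Theta(\log m)$, every logarithm in $\Psi$ lies in $[0,\sigma]$. Also $1/\ell_e\le u_e/(2\mu)$, and $1/\eps\le m$ for large $m$ because $\kappa=Z^{o(1)}$. Thus $\hat u_e$, $1/\hat u_e$ and $\|g\|_1$ are bounded by a fixed polynomial in $m$, and we take $Z$ larger than it.

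The difference $\Psi-\val$ lies in $[0,m\mu\sigma]$, and each of the at most $m$ updates changes it by at most $\mu\sigma$. By Lemma~\ref{lem:step}, $\val(y)-\val_0$ is therefore within $2m\mu\sigma\le\Gamma/50$ of a number in $[A/4,2A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We answer no only after $\val(y)>F$. By \eqref{eq:gap}, that answer is correct then and after all later updates. We answer yes only when a step is stuck and $A<\Gamma/4$. By Lemmas~\ref{lem:step} and~\ref{lem:stage}, there is then a feasible flow of cost at most
\[
\val_0+\Gamma/2+\Gamma/50+2m\mu<\val_0+\Gamma=F+1 .
\]
The optimal cost is an integer, so it is at most $F$.

By Lemma~\ref{lem:stage} there are $O(\log m)$ stages. A stage has at most $\Gamma/(4\theta)+1=O(m\kappa^2\log m)$ toggles, at most as many reports, at most $m$ updates, and at most $m+1$ stuck steps. So a data structure of size $N=O(m\kappa^2\log m)\le Z$ suffices. By Theorem~\ref{thm:toggle}, the time over all restarts is
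\[
(m+Q)\,\tau\,e^{O(\log^{3/4}m\,\log^{1/4}\alpha)} .
\]
The two choices of $\alpha$ and $\tau$ in Corollary~\ref{cor:static} give the two stated bounds.

For the randomized bound, note that only $m^{O(1)}$ updates can change the instance, and the others may be skipped. So Lemma~\ref{lem:static} is called $m^{O(1)}$ times. Each call uses fresh random bits, and a union bound applies even if the updates are chosen adaptively.
\end{proof}

\end{document}
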